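# Exact exponents for critical speeding-up in the two-dimensional random-cluster model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the autocorrelation function of $\mathcal S_2$, the sum of squared cluster sizes, in the Sweeny dynamics on the critical square-lattice torus. For $q=1$ we determine it up to constant factors at all times. The resulting exponents are $w=5/4$, $r=2/3$ and $z_{{\rm int},\mathcal S_2}=-1/2$; the last two correct the numerical values $0.43$ and $-0.32$. For all $1\le q<4$ we prove that the initial decay occurs on the red-bond time scale, and that $z_{{\rm int},\mathcal S_2}\ge\alpha/\nu$. Hence the integrated autocorrelation time cannot tend to zero for $q\ge2$. For $q>2$ the fast decay stops at a plateau. Finally, at $q=1$ we exhibit an estimator of the susceptibility whose dynamic exponent is strictly smaller than that of $\mathcal S_2$.

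---

Local Monte Carlo algorithms normally lose efficiency near a critical point. Deng, Garoni and Sokal [1] discovered an exception, which they named *critical speeding-up*: in the single-bond dynamics of the random-cluster model, the usual estimator of the susceptibility can lose its memory in a vanishing fraction of a sweep. Their evidence was numerical, and they left two things unexplained. One is the exponent of the power-law decay. The other is the apparent failure, for $q>2$, of their formula for the fast time scale. In this Letter we compute the first at $q=1$, bound it for $1<q<4$, and show that the formula does not in fact fail.

More precisely, consider the $L\times L$ torus with $L$ large, and give a bond configuration the weight $q^{\#\text{clusters}}v^{\mathcal N}$, where $\mathcal N$ is the number of occupied bonds. We take $1\le q<4$ and the critical value $v=\sqrt q$. In the Sweeny dynamics [2], each bond is resampled at rate one from its conditional law, so time is measured in sweeps. (At this $v$, the Metropolis rates are a constant multiple of these.) Write $P_t=e^{-t\mathcal L}$ for the semigroup and $S=\mathcal S_2=\sum|\mathcal C|^2$, and put
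$$
\rho(t)=\frac{{\rm Cov}(S,P_tS)}{{\rm Var}\,S},\qquad
\bar\rho(t)=\int_0^\infty e^{-x}\rho(xt)\,dx,\qquad
\tau=\int_0^\infty\rho(t)\,dt .
$$
The integrated autocorrelation time of the discrete heat-bath chain is exactly $2L^2\tau-\frac12$ hits. The exponents of [1] are defined by $\tau\sim L^{z_{\rm int}}$ and by the short-time form $\rho(t)\approx(1+a\,tL^{2-w})^{-r}$. It was proposed there that $w=2-d_{\rm red}$, where $d_{\rm red}$ is the red-bond dimension.

Later simulations confirmed the effect [3]. Elçi and Garoni [4] proved that it occurs for the size of one percolation cluster on trees and on high-dimensional tori. In the plane, the closest results concern noise sensitivity at $q=1$ [5]. Garban, Pete and Schramm [6] found the sharp decorrelation of crossing events, where the power $2/3$ already appears, and Tassion and Vanneuville [7] did the same for arm events. We shall use the latter result. For $q>1$, the static work [8,9] shows that the influence of a bond is much larger than its probability of being pivotal. Both quantities enter our theorems.

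Let $\pi_1(R)$ and $\pi_4(R)$ be the probabilities of one occupied arm, and of four alternating arms, to distance $R$. For $q>1$, let $\Delta(R)$ be the difference between the occupation probabilities of the central bond in a wired and in a free box of radius $R$. For $q=1$ set $\Delta=\pi_4$. All three are taken to be 1 at $R=1$. Define
$$
M(R)=R^2\pi_1(R),\qquad K(R)=R^2\pi_4(R),\qquad H(R)=R^2\Delta(R)^2 .
$$
These are the cluster mass, the number of red bonds, and the singular part of the specific heat, with exponents $d_{\rm F}$, $d_{\rm red}$ and $\alpha/\nu$. An omitted argument means $R=L$.

Distances are in the sup norm, and sums over scales run over powers of 2. Let $\ell=\ell(t)$ be the smallest power of 2 with $tK(\ell)\ge1$, capped at the largest one not exceeding $L$. The constants in $\lesssim$ and $\asymp$, and the positive constants $c,C,\epsilon$, depend only on $q$.

**Theorem 1.** *For $1\le q<4$ and all $t\ge0$,*
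$$1-\rho(t)\asymp\min\{1,tK(L)\}.$$

**Theorem 2.** *For $1\le q<4$ and all $t>0$,*
$$
\bar\rho(t)\gtrsim\frac{H(L)}{tH(\ell)+\sum_{\ell\le R\le L}H(R)} .
$$
*In particular $\tau\gtrsim H(L)$.*

**Theorem 3.** *For $q=1$ and all $t\ge0$,*
$$
\rho(t)\asymp e^{-t}\,\frac{H(L)}{H(\ell)},\qquad
\tau\asymp H(L)\sum_{R\le L}\frac1{K(R)H(R)} .
$$

**Theorem 4.** *Let $q=1$ and $F=S+S^*$, where $S^*$ is the value of $S$ in the dual configuration. Then ${\rm Var}\,F\asymp{\rm Var}\,S$. The autocorrelation function of $F$ satisfies $\rho_F(t)\lesssim\rho(t)$ for all $t$, and $\rho_F(t)\lesssim L^{-\epsilon}\rho(t)$ for $t\ge L^{-\epsilon}$.*

The theorems do not use conformal invariance, but turning them into numbers requires the static exponents. The recent preprint [10] establishes convergence of the square-lattice interfaces to SLE. At $q=1$ this gives $\pi_4(R)=R^{-5/4+o(1)}$ by the argument of [11]. For $1<q<4$ it gives $H(R)/H(s)=(R/s)^{\alpha/\nu+o(1)}$ uniformly as $R/s\to\infty$, with the Coulomb-gas value of $\alpha/\nu$ [12]. At $q=2$ one has $H\asymp1$ [13]. With these inputs we obtain the following (see Table I).

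- For every $1\le q<4$, the fast time scale is given by $w=2-d_{\rm red}$.
- For $q=1$, we have $r=2/3$ and $z_{\rm int}=\alpha/\nu=-1/2$, while $z_{{\rm int},F}<-1/2$. The sum in Theorem 3 converges only like $L^{-1/4}$, which may account for the numerical discrepancy.
- For $1<q<2$, we have $r\le-\alpha/(\nu d_{\rm red})$ and $z_{\rm int}\ge\alpha/\nu$.
- For $q=2$, we have $\tau\gtrsim1$, and $\bar\rho(t)\gtrsim1/\log(2+tK)$ for $t\le1$. No power-law decay is possible in this window.
- For $2<q<4$, there is a plateau: $c\le\rho(t)\le1-c$ for $1/K\le t\le H$.

For the last item, Theorem 2 gives $\bar\rho(H)\gtrsim1$. A fixed fraction of the spectral weight of $S$ therefore lies at rates $O(1/H)$, and $\rho(H)\gtrsim1$. The upper bound is Theorem 1.

| $q$ | $w$, Ref. [1] | $w$ | $r$, Ref. [1] | $r$ | $z_{\rm int}$, Ref. [1] | $z_{\rm int}$ |
|---|---|---|---|---|---|---|
| 1 | 1.26 | $5/4$ | 0.43 | $2/3$ | $-0.32$ | $-1/2$ |
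| 1.5 | 1.36 | 1.360 | 0.25 | $\le0.355$ | $-0.16$ | $\ge-0.227$ |
| 2 | 1.49 | $35/24$ | 0.15 | 0 | $-0.08$ | $\ge0$ |
| 2.5 | 1.64 | 1.553 | 0.10 | 0 | 0.20 | $\ge0.203$ |
| 3 | 1.84 | $33/20$ | 0.06 | 0 | 0.41 | $\ge2/5$ |
| 3.5 | 2.04 | 1.763 | 0.04 | 0 | 0.61 | $\ge0.610$ |

*Table I. Monte Carlo estimates of [1] and the present results. We insert the Coulomb-gas value of $d_{\rm red}$. For general $q$ this value is proved in [12] as a lower bound, which suffices for the bound on $r$.*

We now turn to the proofs. Let $\nabla_ef$ be the change in $f$ when the bond $e$ is switched from vacant to occupied. The conditional occupation probability $p_e$ equals $v/(1+v)$ or $1/(1+v)$, so $\sigma=p_e(1-p_e)$ is a constant. The Dirichlet form is
$$
\mathcal E(f,g)=\langle f\,\mathcal Lg\rangle=\sigma\sum_e\langle\nabla_ef\,\nabla_eg\rangle,\qquad \mathcal E(f)=\mathcal E(f,f).
$$
Write $\pi_j(s,R)$ for the arm probabilities in an annulus. For $q>1$, let $\Delta(s,R)$ be the wired-minus-free difference, in a box of radius $R$, of the probability that the central box of radius $s$ is crossed from left to right. Besides the FKG inequality, we use these published facts.

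**(a)** Box-crossing (RSW) estimates hold uniformly in the boundary conditions. Probabilities of events in a box change only by a bounded factor under conditioning outside the doubled box [14].

**(b)** One has $\pi_j(s,R)\asymp\pi_j(R)/\pi_j(s)$, and arms can be separated and prolonged along prescribed corridors at bounded cost. Moreover $\pi_4(s,R)\gtrsim(s/R)^{2-\epsilon}$, and two opposite arms in a half-plane have probability $\asymp s/R$ [15]. By FKG and duality, the last fact gives $\pi_1(s,R)\gtrsim(s/R)^{1/2}$.

**(c)** By revealing bonds one at a time in an annulus of radii $R$ and $2R$, with $R$ large, one finds with probability $\gtrsim1$ a "double four-petal flower domain" [9, Sec. 3]. This is a revealed ring that separates an unexplored interior from an unexplored exterior. Each is bounded by four arcs, alternately occupied and dual, whose endpoints lie on the boundary of the annulus and are $\gtrsim R$ apart. Corresponding arcs are connected through the ring.

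**(d)** For $q>1$, one has $\Delta(s,R)\asymp\Delta(R)/\Delta(s)$ and $\pi_4(s,R)\lesssim(s/R)^\epsilon\Delta(s,R)$. In the interior domain of (c), wiring the two occupied arcs together raises the crossing probability of the central box of radius $s<R/4$ by $\asymp\Delta(s,R)$ [9, Thm. 1.6 and Sec. 4].

**(e)** For $q=1$, one has $\pi_4(s,R)\lesssim(s/R)^{1+\epsilon}$ [16], and $\pi_1(s,R)\pi_4(s,R)\gtrsim(s/R)^{2-\epsilon}$ by Beffara's inequality [6, Appendix].

We begin with three static estimates. Take four points in a region of diameter $O(R)$, and let $m_i$ be the distance from the $i$th to the nearest other one, truncated to $[1,R]$. By (a) and (b), the probability that each has an arm of length $m_i/8$ is $\lesssim\pi_1(R)^4\prod_i(R/m_i)^{1/2}$. The nearest-neighbor graph is a forest in which each edge is used at most twice, and $R/(1+|x|)$ has bounded average over the region. The sum over positions is therefore $\lesssim M(R)^4$.

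Fix a bond $e$. Let $V_R$ count the vertices at distance in $(R/2,R]$ from $e$ that have an arm of length $R/8$. The endpoints of $e$ are counted in $V_1$, and arm conditions are dropped at bounded scales. We have just shown that
$$
\|V_R\|_4\lesssim M(R),\qquad \|S\|_2\lesssim M^2. \tag{1}
$$

Next, $D_e=\nabla_eS$ counts the ordered pairs of vertices for whose connection $e$ is pivotal. Let $A^e_R$ be the indicator of four alternating arms from $e$ to distance $R$; it does not depend on the state of $e$. If the two vertices lie at scales $R\le R'$, two distinct clusters leave the endpoints of $e$ and reach distance $R/2$. Hence
$$
0\le D_e\le2\sum_{R\le R'}A^e_{R/8}V_RV_{R'} . \tag{2}
$$
The last two factors depend only on bonds beyond distance $3R/8$. So (a), (1) and Hölder's inequality give $\|D_e\|_2\lesssim M\sum_R\pi_4(R)^{1/2}M(R)$. By (b) the terms grow geometrically, and therefore
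$$
\mathcal E(S)\lesssim M^4K. \tag{3}
$$

For a bound in the other direction, put $A^e=A^e_{L/100}$. Let $u,u'$ range over two separated boxes of size $\asymp L$ at distance about $L/10$ from $e$. Prolong the occupied arms to $u$ and $u'$, and join the dual arms around $u$. By (a) and (b) this has probability $\gtrsim\pi_4(L)\pi_1(L)^2$, so
$$
\langle A^eD_e\rangle\gtrsim M^2\pi_4(L). \tag{4}
$$

*Proof of Theorem 1.* Let $\omega_e$ be the occupation variable and $U=\sum_eA^e(\omega_e-p_e)$. For every function $h$,
$$\langle Uh\rangle=\sigma\sum_e\langle A^e\nabla_eh\rangle .$$
Sorting pairs of bonds by their distance, as in the usual second-moment bound for pivotals, gives
$$
\langle U^2\rangle\le\Big\langle\Big(\sum_eA^e\Big)^2\Big\rangle\lesssim L^2\sum_RR^2\pi_4(R)^2\pi_4(R,L)\lesssim K^2 .
$$
By (4), $\langle US\rangle\gtrsim M^2K$. The spectral theorem gives $\mathcal E(P_tS)\le{\rm Var}\,S/t$, so Cauchy–Schwarz gives $|\langle UP_tS\rangle|\lesssim M^2(K/t)^{1/2}$. At $t_1=C/K$ with $C$ large, it follows that
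$$
[1-\rho(t_1)]\,{\rm Var}\,S\ \ge\ \|S-P_{t_1}S\|_2^2\ \ge\ \frac{\langle U(S-P_{t_1}S)\rangle^2}{\langle U^2\rangle}\ \gtrsim\ M^4 .
$$
Together with (1), this shows that $1-\rho(t_1)\gtrsim1$ and
$$
{\rm Var}\,S\asymp M^4. \tag{5}
$$
The lower bound follows because $1-\rho$ is increasing and concave. The upper bound follows from $1-\rho(t)\le t\,\mathcal E(S)/{\rm Var}\,S$, (3) and (5). ∎

*Proof of Theorem 2.* We use the variational method of Li and Sokal [17], with a trial function adapted to the time $t$. For any $g$, Cauchy–Schwarz gives
$$
\bar\rho(t)\,{\rm Var}\,S={\rm Cov}\big(S,(1+t\mathcal L)^{-1}S\big)\ge\frac{{\rm Cov}(S,g)^2}{{\rm Var}\,g+t\,\mathcal E(g)} . \tag{6}
$$
Let $b\le L/1000$ be a power of 2. Place $n_b\asymp(L/b)^2$ disjoint boxes $B$ of radius $b$ on a grid. Let $g_B$ be the indicator of a left–right crossing of $B$, and $g=\sum_Bg_B$. We claim that
$$
\mathcal E(g)\lesssim n_bK(b), \tag{7}
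$$
$$
{\rm Var}\,g\lesssim n_b\sum_{b\le R\le L}H(R)/H(b), \tag{8}
$$
$$
{\rm Cov}(S,g)\gtrsim n_bM^2\Delta(L)/\Delta(b). \tag{9}
$$

To prove (7), consider a pivotal bond at distance $\asymp s$ from $\partial B$. It has four arms to distance $\asymp s$, and two opposite arms in a half-plane from there to distance $\asymp b$. There are $O(bs)$ such positions. Hence $\mathcal E(g_B)\lesssim\sum_{s\le b}bs\,\pi_4(s)\,s/b\lesssim K(b)$.

The bound (8) is immediate for $q=1$, where ${\rm Var}\,g\le n_b$. For $q>1$ it suffices to show that ${\rm Cov}(g_B,g_{B'})\lesssim\Delta(b,R)^2$ when the centers are at distance between $4R$ and $8R$, with $R\ge4b$. Let $\Lambda_s$ and $\Lambda'_s$ be the boxes of radius $s$ about the two centers. By monotonicity in the boundary conditions, any $Y$ that depends only on bonds outside $\Lambda'_s$ satisfies
$$
|{\rm Cov}(Y,g_{B'})|\le\Delta(b,s)\,\|Y\|_1, \tag{10}
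$$
where we set $\Delta(b,b)=1$.

Let $G$ be the conditional expectation of $g_B-\langle g_B\rangle$ given the bonds outside $\Lambda_R$. Then $|G|\le\Delta(b,R)$, and the covariance we want is ${\rm Cov}(G,g_{B'})$. Let $G_s$ be the value of $G$ after all bonds of $\Lambda_s'$ have been vacated, so that
$$
G=(G-G_b)+\sum_{b\le s<R}(G_s-G_{2s})+G_R .
$$
Now $G$ depends only on the exterior connections among the boundary vertices of $\Lambda_R$. Thus $G_s-G_{2s}$ vanishes unless two distinct clusters cross $\Lambda'_R\setminus\Lambda'_{2s}$, which has probability $\lesssim\pi_4(s,R)$. Likewise $G-G_b\neq0$ has probability $\lesssim\pi_4(b,R)$. Bounding that term directly and the others by (10), we get from (d)
$$
{\rm Cov}(g_B,g_{B'})\lesssim\Delta(b,R)\sum_{b\le s\le R}\Delta(b,s)\pi_4(s,R)\lesssim\Delta(b,R)^2 .
$$

To prove (9), apply (c) around $B$ with $R\approx L/20$. Revealing a bond moves the conditional expectations of two increasing functions in the same direction. Hence ${\rm Cov}(S,g_B)$ is at least the mean of the conditional covariance after the exploration. The latter is nonnegative by FKG, so we may work conditionally on success.

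The interior and exterior then interact only through the indicator $X$ that the two occupied arcs are joined in the interior. For $u,u'$ in the exterior,
$$
{\rm Cov}(1_{u\leftrightarrow u'},g_B)={\rm Cov}(X,g_B)\,\big[\mathbb P(u\leftrightarrow u'\mid X=1)-\mathbb P(u\leftrightarrow u'\mid X=0)\big].
$$
By monotonicity, the bracket is at least the probability, given $X=0$, that $u$ and $u'$ are attached to different occupied arcs and separated by a path joining the dual arcs. By RSW this is $\gtrsim\pi_1(L)^2$ for $\asymp L^4$ pairs. All other pairs contribute nonnegatively.

It remains to see that ${\rm Cov}(X,g_B)\gtrsim\Delta(L)/\Delta(b)$. For $q>1$ this is (d), since wiring the arcs simply reweights the measure by $q^X$. For $q=1$, apply (c) again inside $B$, or use a single bond as the interior if $b$ is bounded. By (b), with probability $\gtrsim\pi_4(b,L)$ the four new arcs are joined to the four sides of $B$ and onward to the four old arcs. Then $X$ and $g_B$ both equal the new connection indicator, whose variance is $\gtrsim1$. The same FKG argument completes the proof of (9).

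Inserting (5) and (7)–(9) into (6) yields
$$
\bar\rho(t)\gtrsim\frac{H(L)}{tK(b)H(b)+\sum_{b\le R\le L}H(R)} .
$$
Choose $b\asymp\ell$ and use $tK(\ell)\lesssim1+t$. Finally, $\tau=\lim_{t\to\infty}t\bar\rho(t)\gtrsim H(L)$. ∎

From now on $q=1$. The bonds evolve independently, and $\nabla_eP_t=e^{-t}P_t\nabla_e$. With the norm $[Y]_t=\langle YP_tY\rangle^{1/2}$, this gives the standard formula
$$
{\rm Cov}(f,P_tf)=\sigma\int_t^\infty e^{-t'}\sum_e[\nabla_ef]_{t'}^2\,dt'. \tag{11}
$$
The norm satisfies $|\langle Y\rangle|\le[Y]_t\le\|Y\|_2$, and $[Y]_t\le[Y']_t$ whenever $|Y|\le Y'$. It factorizes over functions of disjoint sets of bonds.

Let $A_{s,R}$ be the indicator of four arms in an annulus. Tassion and Vanneuville [7, Thm. 1.4, valid also for bonds on $\mathbb Z^2$] proved that $[A_{s,R}]_t\lesssim\pi_4(s,R)$ when $s\ge\ell(t)$. For a general annulus we split at radius $\ell$, and use the $L^2$ norm for the inner part. This gives
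$$
[A_{s,R}]_t\lesssim\pi_4(s,R)\,\pi_4(\ell)^{-1/2}. \tag{12}
$$

*Proof of Theorem 3.* By (e), $\pi_4(R)M(R)$ grows geometrically. So (1), (2) and (12) give
$$
[D_e]_t\lesssim M^2\pi_4(L)\,\pi_4(\ell)^{-1/2}.
$$
Taking $t=1$ and recalling (4), we also get $\langle D_e\rangle\asymp M^2\pi_4(L)$. For $R>1$, the times $t'$ with $\ell(t')=R$ have total length $\lesssim1/K(R)$. Since $K(R)\pi_4(R)=H(R)$, Eqs. (5) and (11) yield
$$
\rho(t)\lesssim e^{-t}H(L)\sum_{R\le\ell}\frac1{H(R)}\lesssim e^{-t}\frac{H(L)}{H(\ell)} .
$$
The last step uses the geometric decay of $H$, which follows from (e).

For the lower bound, fix a large power of 2, say $k$. If $\ell\ge k$, take the trial function $g$ with $b=\ell/k$. Since $0\le\nabla_eg\le1$,
$$
{\rm Cov}(S-P_tS,g)=\int_0^t\mathcal E(P_{t'}S,g)\,dt'\le t\sigma\sum_e\langle D_e\rangle\lesssim tM^2K .
$$
On the other hand, (9) reads ${\rm Cov}(S,g)\gtrsim M^2K/K(b)$, and $tK(b)\lesssim k^{-\epsilon}$. So ${\rm Cov}(P_tS,g)\ge\frac12{\rm Cov}(S,g)$ for $k$ large, and
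$$
\rho(t)\ge\rho(2t)\ge\frac{{\rm Cov}(P_tS,g)^2}{{\rm Var}\,S\ {\rm Var}\,g}\gtrsim\frac{H(L)}{H(\ell)} .
$$
If $\ell<k$, we project onto $\mathcal N-\langle\mathcal N\rangle$, an eigenfunction of $\mathcal L$ with eigenvalue 1. As ${\rm Cov}(S,\mathcal N)=\sigma\sum_e\langle D_e\rangle\asymp M^2K$ and ${\rm Var}\,\mathcal N\asymp L^2$, we obtain $\rho(t)\gtrsim e^{-t}H(L)$.

The formula for $\tau$ follows by integration, because $\ell(t)\asymp R$ when $t\asymp1/K(R)$. ∎

This proof shows that the tail of $\rho$ is accounted for by the overlap of $S$ with local crossing variables. After centering, those variables change sign under duality, which suggests adding $S^*$ to cancel the overlap.

*Proof of Theorem 4.* For fixed $k$, the occupied bonds contain, with probability bounded below, a connected grid whose cells have diameter less than $L/k$. Given this event, FKG shows that the mean of $S$ is at least $L^4\pi_1(L/k)^2$. For $k$ large this exceeds $\langle F\rangle+M^2$. Hence ${\rm Var}\,F\asymp M^4$, and the triangle inequality for $[\,\cdot\,]_t$ gives $\rho_F\lesssim\rho$.

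Fix $e$, write $D=D_e$, and measure distances between bonds by their midpoints. Let $\theta$ be duality followed by reflection in a diagonal through the midpoint of $e$. This involution preserves the dynamics, and it acts separately on each square annulus about $e$. We have $\nabla_eF=D-D\circ\theta$. Let $\tilde D$ be the conditional expectation of $D$ given the bonds within distance $s\le L^{1/4}$. Then
$$
[\nabla_eF]_t\le2[D-\tilde D]_t+\|\tilde D-\tilde D\circ\theta\|_2 . \tag{13}
$$

For the first term, the Fourier–Walsh expansion gives $[D-\tilde D]_t^2\le\frac14\sum_{f}[\nabla_fD]_t^2$, the sum being over bonds $f$ at distance $m>s$ from $e$. A pair $u,u'$ contributes to $\nabla_fD$ only if each of $e,f$ is pivotal for some state of the other. Let $R\le R'$ be the scales of the distances of $u,u'$ from $\{e,f\}$. There must then be four arms

- around the bond nearer to $u$, up to distance $\min(R,m)/8$;
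- around the other bond, up to distance $\min(R',m)/8$;
- around both, from $2m$ to $R/8$, if $R>32m$.

These regions are disjoint from each other and from the boxes of radii $R/8$ and $R'/8$ about $u$ and $u'$. We group the pairs by their scales and nearer bonds, as in (2), and apply (1), (12) and (e):
$$
[\nabla_fD]_t\lesssim\pi_4(\ell)^{-3/2}\sum_{R\le R'}\pi_4(R)\,\pi_4(\min(R',m))\,M(R)M(R')\lesssim\pi_4(\ell)^{-3/2}\pi_4(m)\langle D\rangle .
$$
Summing over $f$ gives
$$
[D-\tilde D]_t^2\lesssim\pi_4(\ell)^{-3}H(s)\,\langle D\rangle^2. \tag{14}
$$

For the second term in (13), we claim that
$$
|\langle Dh\rangle|\lesssim L^{-\epsilon}\langle D\rangle \tag{15}
$$
whenever $h$ depends only on the bonds within distance $s$, $|h|\le1$ and $h\circ\theta=-h$. The argument is a variant of the four-arm coupling of [18]. By (2) and (e), pairs with a point within distance $32L^{1/2}$ of $e$ contribute $\lesssim L^{-\epsilon}\langle D\rangle$, and we discard them.

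Between radii $L^{1/4}$ and $L^{1/2}$, place $n\asymp\log L$ consecutive annular blocks. Each consists of an inner belt, a gap and an outer belt, with radius ratios $k$, 4 and $k$. Call a block *good* if each belt is crossed by exactly four interfaces, whose endpoints on the gap side are separated by at least $\delta$ times the radius there.

The probability that a block has four arms and is not good is at most $\eta$ times its four-arm probability, where $\eta$ can be made arbitrarily small. Indeed, additional interfaces force an additional arm, which costs a factor $O(k^{-\epsilon})$ by Reimer's inequality [19]. Once $k$ is fixed, the probability of close endpoints tends to zero with $\delta$ [18,20]. Now use (2), the independence of the blocks, and (b). Configurations with fewer than $n/2$ good blocks contribute $\lesssim(C\sqrt\eta)^n\langle D\rangle$, with $C$ independent of $k$ and $\delta$. For $\eta$ small this is $\lesssim L^{-\epsilon}\langle D\rangle$.

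Next fix the pair $u,u'$ and the set of good blocks, numbered $1,\dots,J$ from the inside, with $J\ge n/2$. The good gaps cut the torus into regions $0,\dots,J$. Apply $\theta$ or the identity to regions $0,\dots,J-1$ according to independent fair signs $\varsigma_0,\dots,\varsigma_{J-1}$, and put $\varsigma_J=+1$. This preserves the conditional law.

In each good belt, reveal the interfaces that start on the side away from the gap. They enclose an unexplored annular domain $\Omega_j$ containing the $j$th gap. Each of its two boundaries consists of four alternating arcs. Condition on everything outside these domains, as it was before the signs were applied.

The bond $e$ is pivotal for $u\leftrightarrow u'$ exactly when three conditions hold:

1. Joining the two occupied outer arcs of $\Omega_J$ is pivotal for $u\leftrightarrow u'$.
2. Four interfaces run from $e$ to $\Omega_1$, and from each $\Omega_j$ to the next.
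3. Four interfaces cross each $\Omega_j$.

The first two conditions do not depend on the signs. The third has probability $\prod_jp_j(\varsigma_{j-1}\varsigma_j)$, by independence and $\theta$-symmetry. Since the endpoints of the arcs are separated, RSW gives $c\le p_j(\pm)\le1$. Given pivotality, the signs thus form an Ising chain with bounded couplings, and
$$
|\mathbb E\,\varsigma_0|=\prod_{j=1}^J\frac{|p_j(+)-p_j(-)|}{p_j(+)+p_j(-)}\le(1-c)^{n/2}.
$$
The signs multiply $h$ by $\varsigma_0$, so (15) follows.

Taking $h={\rm sgn}(\tilde D-\tilde D\circ\theta)$ gives $\|\tilde D-\tilde D\circ\theta\|_1\lesssim L^{-\epsilon}\langle D\rangle$. We also have $\tilde D\lesssim s^4\langle D\rangle$: in (2), drop the arm conditions at scales $O(s)$, and use $\pi_4(s)\gtrsim s^{-2}$ and $\langle D\rangle\gtrsim M$. With (13) and (14), these bounds give
$$
[\nabla_eF]_t^2\lesssim\big\{\pi_4(\ell)^{-3}H(s)+s^4L^{-\epsilon}\big\}\langle D\rangle^2 .
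$$
Here $H(s)\lesssim s^{-\epsilon}$ and $\pi_4(\ell)^{-1}\lesssim1+t^{-C}$. Choose $s$ to be a small power of $L$. For a small enough $\epsilon'>0$, the braces are then $\lesssim L^{-\epsilon'}$ whenever $t\ge L^{-\epsilon'}$. For such $t$, Eq. (11) and Theorem 3 give $\rho_F(t)\lesssim L^{-\epsilon'}e^{-t}H(L)\lesssim L^{-\epsilon'}\rho(t)$. ∎

Let us stress what remains open here. We have not proved an upper bound matching Theorem 2 for $q>1$, and our proofs do not cover $q<1$ or $d\ge3$. We conjecture that, whenever $\alpha<0$ and hyperscaling holds,
$$
r=-\frac{\alpha}{\nu\,d_{\rm red}},\qquad z_{{\rm int},\mathcal S_2}=\max\{\alpha/\nu,\,-d_{\rm red}\}.
$$
For percolation this says simply $r=-\alpha$. In two dimensions it predicts $r\to8/5$ as $q\to0$, instead of the limit 5 suggested in [1]. We also expect $z_{{\rm int},F}=-3/4$ at $q=1$, which is the smallest value that (3) allows.

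As for practice, Theorem 2 confines the vanishing of $\tau$ to $q<2$, although the fast initial drop persists for all $q<4$. At $q=1$, the observable $(S+S^*)/2$ has the same mean as $S$, and its long-run statistical error is smaller by a power of $L$. It would be worthwhile to test the same symmetrization at other values of $q$.

---

[1] Y. Deng, T. M. Garoni and A. D. Sokal, Phys. Rev. Lett. **98**, 230602 (2007); cond-mat/0701113.

[2] M. Sweeny, Phys. Rev. B **27**, 4445 (1983).

[3] E. M. Elçi and M. Weigel, Phys. Rev. E **88**, 033303 (2013).

[4] E. M. Elçi and T. M. Garoni, arXiv:2402.08927.

[5] I. Benjamini, G. Kalai and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999). The idea that correlation with a majority-type variable obstructs noise sensitivity, which underlies Theorem 2, goes back to this paper.

[6] C. Garban, G. Pete and O. Schramm, Acta Math. **205**, 19 (2010).

[7] V. Tassion and H. Vanneuville, Proc. London Math. Soc. **126**, 1063 (2023); arXiv:2011.04572.

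[8] H. Duminil-Copin, C. Garban and G. Pete, Commun. Math. Phys. **326**, 1 (2014).

[9] H. Duminil-Copin and I. Manolescu, Forum Math. Pi **10**, e23 (2022); arXiv:2011.15090.

[10] OpenAI, *Square-lattice FK interfaces and nested loops for $1\le q<4$*, preprint (2026), github.com/openai/math.

[11] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[12] Y. R. Pei, arXiv:2612.12312, Thms. 1.1 and 1.4, building on H. Liu, B. Wu and Z. Zhuang, arXiv:2502.09950.

[13] C. Hongler and S. Smirnov, Acta Math. **211**, 191 (2013).

[14] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. **349**, 47 (2017).

[15] H. Duminil-Copin, I. Manolescu and V. Tassion, Probab. Theory Relat. Fields **181**, 401 (2021).

[16] C. Garban, Appendix B to O. Schramm and S. Smirnov, Ann. Probab. **39**, 1768 (2011).

[17] X.-J. Li and A. D. Sokal, Phys. Rev. Lett. **63**, 827 (1989).

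[18] C. Garban, G. Pete and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[19] D. Reimer, Combin. Probab. Comput. **9**, 27 (2000).

[20] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).
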